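\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb}
\newcommand{\AdSxS}{AdS$_5\times{\mathcal S}^5$}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cU}{{\mathcal U}}

\begin{document}
\title{Chronology Protection and Boundary Causality in AdS/CFT}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A half BPS geometry of type IIB supergravity is known to be free of closed timelike curves exactly when its fermion density obeys the Pauli bound $0\le\rho\le1$. We prove that this bound enforces much more. Whether or not the geometry is smooth, an explicit map to empty AdS$_5$, equal to the identity on the boundary, sends causal curves to causal curves. No signal can therefore cross the bulk faster than light travels along the boundary, and we bound the delay from below in terms of the energy of the dual state. A sharp gradient estimate for the Ricci potential yields such a map also for regular quarter and eighth BPS bubbles, in type IIB and in eleven-dimensional supergravity.
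\end{abstract}

Causality makes two demands on a spacetime with a holographic dual. The first is the absence of closed timelike curves (CTCs), the subject of Hawking's chronology protection conjecture \cite{Hawking}. The second is specific to AdS/CFT \cite{Maldacena}. Spacelike separated operators of the field theory commute, so a signal sent through the bulk must not overtake a light ray that stays on the boundary $\mathbb R\times\cS^p$. If it leaves at $(t_1,\Omega_1)$ and returns at $(t_2,\Omega_2)$, one needs
\begin{equation}
t_2-t_1\ge\chi\,,\label{bc}
\end{equation}
where $\chi$ is the angle between $\Omega_1$ and $\Omega_2$. This property is called boundary causality. It is the more delicate of the two, since empty AdS already saturates (\ref{bc}), and a global time function does nothing to prevent a shortcut.

The first demand is well understood for the half BPS geometries of Lin, Lunin and Maldacena (LLM) \cite{LLM}, which are labelled by a density $\rho$ of free fermions in a two-dimensional phase space. Caldarelli, Klemm and Silva \cite{CKS} found CTCs whenever a circularly symmetric $\rho$ leaves the interval $[0,1]$. Milanesi and O'Loughlin \cite{MO} treated general densities, and showed that CTCs are present if and only if this bound is violated. Caldarelli's review \cite{Caldarelli} presents the equivalence as chronology protection by unitarity, and asks what happens in other sectors.

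Less is known about the second demand. The theorem of Gao and Wald \cite{GW} derives (\ref{bc}) from the null energy and null generic conditions, but it assumes strong causality and compact causal diamonds. It thus presupposes a solution of the chronology problem, and it does not cover the naked singularities that LLM geometries have wherever $0<\rho<1$. Near the boundary the delay is governed by the mass \cite{PSW}, and for small perturbations of AdS the condition for (\ref{bc}) was found in \cite{EF}.

Here we prove a pointwise statement that implies both demands: {\it the light cones of a unitary half BPS state project inside those of the vacuum}. We then prove the same for regular bubbles with as few as four supercharges, where the equations are nonlinear and there is no explicit general solution. Comparing spacetimes through maps that preserve causal vectors is an idea developed in \cite{GPS}. The new ingredients are the map itself and the sharp inequality that makes it causal.

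All the metrics we need can be written as
\begin{equation}
ds^2=e^{2\alpha}\left[-(dt+\omega)^2+\gamma+d\Omega_p^2\right],\label{form}
\end{equation}
where the function $\alpha$, the one-form $\omega$ and the riemannian metric $\gamma$ live on a base $\cB$. Future directed causal vectors have $dt+\omega>0$. In each case $\cB$ carries a function $\Phi$, tending to zero at infinity, such that
\begin{equation}
\langle\omega,d\Phi\rangle_\gamma=0\,,\qquad |\omega|_\gamma=|d\Phi|_\gamma\equiv w\,.\label{ortho}
\end{equation}
We define
\begin{equation}
\nu^2=e^{2\Phi}(1-w^2)=-e^{2(\alpha+\Phi)}g^{tt}\,.\label{nu}
\end{equation}
Chronology is protected as soon as $\nu^2>0$, because $t$ is then a time function. Our aim is the stronger inequality $\nu^2\ge1$.

To see what it means, write empty AdS$_{p+2}$ as
\[
ds^2=\cosh^2r\,(-dt^2+d\sigma^2)\,,\qquad d\sigma^2=\frac{dT^2}{1-T^2}+T^2d\Omega_p^2\,,\qquad T=\tanh r\,.
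\]
Here $d\sigma^2$ is the metric of a unit hemisphere whose equator is the boundary sphere. If $\Phi>0$, let $\Pi$ be the map from (\ref{form}) to AdS$_{p+2}$ that preserves $t$ and $\Omega$ and sets
\begin{equation}
\tanh r=e^{-\Phi}.\label{Pi}
\end{equation}
It is the identity on the boundary.

\medskip\noindent
{\bf Lemma.} {\it If $\Phi>0$ and $\nu^2\ge1$, every future directed causal curve of (\ref{form}) satisfies
\begin{equation}
dt\ge\nu\,d\sigma\ge d\sigma\,,\label{cone}
\end{equation}
where $d\sigma$ is evaluated on its image under $\Pi$. In particular $\Pi$ preserves causal curves, there are no CTCs, and (\ref{bc}) holds.}
\medskip

To prove this, let $X_1$ and $X_2$ be the components of the tangent vector along the orthonormal covectors $d\Phi/w$ and $\omega/w$, with $X_1=X_2=0$ if $w=0$. Causality and the Cauchy--Schwarz inequality give
\[
\dot t\ge\sqrt{X_1^2+X_2^2+|\dot\Omega|^2}-wX_2\ge\sqrt{1-w^2}\,\sqrt{X_1^2+|\dot\Omega|^2}\,.
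\]
The hypothesis $\nu^2\ge1$ reads $w^2\le1-T^2$, and $\dot T=-TwX_1$. Therefore
\[
\dot\sigma^2=T^2\left(\frac{w^2X_1^2}{1-T^2}+|\dot\Omega|^2\right)\le T^2\left(X_1^2+|\dot\Omega|^2\right),
\]
and (\ref{cone}) follows. A path on the hemisphere between two points of the equator has length at least $\chi$, which gives (\ref{bc}). The function $\nu$ is thus a lower bound on the refractive index of the geometry relative to the vacuum.

We turn to the half BPS sector. Let $\rho$ be any real, integrable, compactly supported function on the plane, with $\int\rho=\pi L^4>0$. No symmetry or smoothness is assumed. With $K=|x-x'|^2+y^2$, we set
\begin{equation}
\Phi(x,y)=\frac1{2\pi}\int\frac{\rho(x')\,d^2x'}{K}\,,\qquad
u=-y\,\partial_y\Phi=\frac{y^2}{\pi}\int\frac{\rho(x')\,d^2x'}{K^2}\,,\qquad V_i=\epsilon_{ij}\partial_j\Phi\,.\label{Phi}
\end{equation}
Then $z=1/2-u$ and $V$ are the usual LLM data, and the metric is \cite{LLM,MO}
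\begin{equation}
ds^2=\frac{y}{\sqrt{u(1-u)}}\left[-(dt+V)^2+u(1-u)\frac{dy^2+dx^idx^i}{y^2}+(1-u)\,d\Omega_3^2+u\,d\tilde\Omega_3^2\right].\label{LLM}
\end{equation}
It is defined over the component $\cU$ of $\{y>0,\ 0<u<1\}$ that contains the asymptotic region. If $\bar x$ is the centre of mass of $\rho$, the energy of the state above the ground state of the $N$ fermions is \cite{LLM,MO}
\begin{equation}
E=\frac{N^2I}{\pi L^8}\,,\qquad I=\int\rho\,|x'-\bar x|^2\,d^2x'-\frac{\pi L^8}{2}\,.\label{energy}
\end{equation}

To reach the form (\ref{form}) we use the Hopf fibration $d\tilde\Omega_3^2=\eta^2+ds^2_{\mathbb{CP}^1}$, as in \cite{Chen}, and pass to a rotating frame, $\eta\to\eta+dt$. Completing the square gives $e^{2\alpha}=y\sqrt{(1-u)/u}$ and
\[
\omega=V-\frac{u\,(\eta-V)}{1-u}\,,\qquad
\gamma=u\,\frac{dy^2+dx^idx^i}{y^2}+\frac{u\,(\eta-V)^2}{(1-u)^2}+\frac{u}{1-u}\,ds^2_{\mathbb{CP}^1}\,.
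\]
By (\ref{Phi}) the conditions (\ref{ortho}) hold, with
\begin{equation}
w^2=u+\frac{y^2V_iV_i}{u}\,.\label{w}
\end{equation}

\medskip\noindent
{\bf Theorem 1.} {\it The following are equivalent:
(i) $0\le\rho\le1$ almost everywhere;
(ii) there are no CTCs;
(iii) boundary causality holds;
(iv) $\Phi>0$ and $\nu^2\ge1$ everywhere, so that $\Pi$ is a causal map to empty AdS$_5$.

Suppose they hold, and let $\delta$ be the diameter of the support of $\rho$. Then, with $r$ defined by (\ref{Pi}),
\begin{equation}
\log\nu\ge\frac{E}{2N^2}\left[5\left(\cosh r+\frac{\delta}{L^2}\right)\right]^{-4}.\label{index}
\end{equation}
A signal between two boundary points that reaches the depth $r=r_0$ obeys
\begin{equation}
t_2-t_1\ge\chi+\frac{E}{N^2}\left[5\left(\cosh r_0+\frac{\delta}{L^2}\right)\right]^{-5},\label{delay}
\end{equation}
and $E>0$ unless $\rho$ is a fully occupied disk.}
\medskip

The equivalence of (i) and (ii) is the result of \cite{CKS,MO}. The inequality behind it is $w\le1$, which (iv) sharpens to $w^2\le1-e^{-2\Phi}$.

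Uniform disks show how the theorem works, and they will also be our main tool. Let $1_B$ be the characteristic function of a disk $B$ with centre $x_0$ and radius $R_0$, and introduce spheroidal coordinates by
\begin{equation}
y=R_0\sinh s\,\sin\theta\,,\qquad |x-x_0|=R_0\cosh s\,\cos\theta\,.\label{sph}
\end{equation}
The density $\rho=1_B$ describes \AdSxS, and has
\begin{equation}
u_B=\frac{\sin^2\theta}{\sinh^2s+\sin^2\theta}\,,\qquad \Phi_B=\log\coth s\,,\qquad w_B=\frac1{\cosh s}\,.\label{disk}
\end{equation}
The first formula is that of \cite{LLM}, the second solves $y\partial_y\Phi_B=-u_B$ and vanishes at infinity, and the third follows from (\ref{w}). Hence $r=s$ and $\nu=1$, and $\Pi$ is the projection on the first factor. Taking instead $\rho=\beta1_B$ with $\beta>0$ multiplies $\Phi$ and $w^2$ by $\beta$, so that
\[
\nu^2=\frac{1-\beta\cosh^{-2}s}{(1-\cosh^{-2}s)^\beta}\,.
\]
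For $\beta<1$ this is the superstar \cite{MT}, and Bernoulli's inequality gives $\nu>1$. For $\beta>1$ the exclusion principle fails, and $\nu^2$ changes sign on the velocity of light surface found in \cite{CKS}. Moreover $\nu^2<1$ at every radius, so the violation is visible even where the slices of constant $t$ are spacelike.

We now prove that (i) implies (iv) in general. Under (i) we have $\Phi>0$ and $0<u<1$ on the whole half space. Fix a point $(x,y)$. We first need $w<1$, which follows from a comparison with half planes like that of \cite{MO}. Take a real number $\kappa$ and a unit vector $e$ along $\nabla_x\Phi$. Then
\[
\kappa u+y|\nabla_x\Phi|=\frac y\pi\int\rho\,\frac{\kappa y+e\cdot(x'-x)}{K^2}\,d^2x'
<\int_{-\kappa}^\infty\frac{(\kappa+\xi)\,d\xi}{2(1+\xi^2)^{3/2}}=\frac{\kappa+\sqrt{1+\kappa^2}}2\,.
\]
The bound comes from filling the half plane where the integrand is positive, and it is strict because $\rho$ has compact support. The best choice of $\kappa$ gives $y^2V_iV_i<u(1-u)$. Thus $u\le w^2<1$.

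The key step is to find a vacuum that has the same $u$ and $V$ at the chosen point. Define $s>0$ and $\theta\in(0,\pi/2]$ by
\[
\cosh s=\frac1w\,,\qquad \sin^2\theta=\frac{u\,(1-w^2)}{w^2(1-u)}\,,
\]
which is possible because $0<u\le w^2<1$. Equations (\ref{sph}) then fix a radius $R_0$ and a distance $|x-x_0|$. We place $x_0$ in the direction of $\nabla_x\Phi$ from $x$. If this gradient vanishes, then $\theta=\pi/2$ and $x_0=x$. By (\ref{disk}) the resulting disk $B$ has $u_B=u$ and $w_B=w$ at $(x,y)$. The vectors $\nabla_x\Phi_B$ and $\nabla_x\Phi$ have the same length by (\ref{w}), and both point towards $x_0$, so they coincide. In view of (\ref{Phi}), this says that
\begin{equation}
\int(\rho-1_B)\,\frac{\varphi(x')}{K^2}\,d^2x'=0\qquad\text{for every affine function }\varphi\,.\label{moments}
\end{equation}
Since $1-w^2=\tanh^2s=e^{-2\Phi_B}$, we also have $\log\nu=\Phi-\Phi_B$. Now put $q(x')=|x'-x_0|^2-R_0^2$. The difference $K-q$ is affine in $x'$. Writing $1/K=K/K^2$ and using (\ref{moments}), we obtain the exact formula
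\begin{equation}
\log\nu=\frac1{2\pi}\int\frac{(\rho-1_B)\,q}{K^2}\,d^2x'\,.\label{exact}
\end{equation}
Outside $B$ we have $q>0$ and $\rho\ge0$. Inside $B$ we have $q<0$ and $\rho-1\le0$. The integrand is therefore nonnegative, and (iv) is proved.

Formula (\ref{exact}) has a direct meaning for the fermions. The function $q$ is the oscillator energy measured from the Fermi level of the sea $B$. So $\log\nu$ is a weighted sum of the energies of the particles above this sea and of the holes inside it, and the Pauli bound makes each contribution nonnegative.

To make this quantitative, we first drop the weight:
\begin{equation}
\int(\rho-1_B)\,q\,d^2x'=I+\pi L^4|x_0-\bar x|^2+\frac\pi2\left(R_0^2-L^4\right)^2\ge I\,.\label{unweighted}
\end{equation}
This identity holds for every disk. For $x_0=\bar x$ and $R_0=L^2$ it shows that $E>0$ unless $\rho$ is a fully occupied disk.

Return to the disk $B$ constructed above. Let $D$ be the smallest closed disk centred at $x$ that contains the support of $\rho$, let $\Lambda$ be its radius, and let $D'$ be the concentric disk of radius $5\Lambda$. We claim that
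\begin{equation}
\int_{D'}(\rho-1_B)\,q\,d^2x'\ge I\,.\label{local}
\end{equation}
The disks $B$ and $D$ intersect, since an affine function separating them would contradict (\ref{moments}). If $R_0\le2\Lambda$, then $B\subset D'$ and (\ref{local}) is just (\ref{unweighted}). If $R_0>2\Lambda$, contract $B$ about a point of $B\cap D$ to a disk $B'\subset B\cap D'$ of radius $2\Lambda$, and let $q'$ be the analogue of $q$ for $B'$. The function $q-q'$ is affine and nonpositive on $\partial B'$, hence nonpositive on $B'$. As $\rho$ vanishes on $B'\setminus D$ and $-q'\le4\Lambda^2$, the left side of (\ref{local}) is at least
\[
\int_{B'\setminus D}(-q')\,d^2x'\ge8\pi\Lambda^4-4\pi\Lambda^4=4\pi\Lambda^4 .
\]
This exceeds $I$, because $I\le\int_D|x'-x|^2d^2x'=\pi\Lambda^4/2$. The claim follows, and with (\ref{exact}) it gives
\[
\log\nu\ge\frac{I}{2\pi\,(25\Lambda^2+y^2)^2}\,.
\]

Let $\ell^2$ be the minimum of $K$ over the support of $\rho$. Then $\cosh^{-2}r\le2\Phi\le L^4/\ell^2$, and the triangle inequality gives $\sqrt{\Lambda^2+y^2}\le\ell+\delta\le L^2\cosh r+\delta$. This proves (\ref{index}).

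For the delay, set $C=\cosh r+\delta/L^2$ and note that $d\sigma\ge|dr|/\cosh r\ge|dC|/C^2$. The signal crosses the range $r>r_0$ at least twice, so (\ref{cone}) and (\ref{index}) imply
\[
t_2-t_1-\chi\ge\int\log\nu\;d\sigma\ge\frac{E}{5^4N^2}\int_{C(r_0)}^\infty\frac{dC}{C^6}\,,
\]
which is (\ref{delay}).\footnote{The metric may extend smoothly to points where a sphere has collapsed. Where only $\tilde\cS^3$ collapses, $\Phi$ is smooth and the inequalities persist by continuity. Where $\cS^p$ collapses, $\Phi\to\infty$, so $\Pi$ extends continuously with $r=0$, and $t$ is still nondecreasing along causal curves. Cutting a curve at its first and last visit to this locus shows that $\Pi$ still preserves the causal order, and that (\ref{bc}) and (\ref{delay}) remain valid.}

At large $r$, only the numerical factor in (\ref{index}) can be improved. Indeed, (\ref{Phi}) and (\ref{w}) give $2\Phi=w^2+(u/y^2)\,{\rm Var}(x')$, where the variance is taken with weight proportional to $\rho/K^2$. Far from the droplets, $u/y^2\simeq L^4/\ell^4$, $w^2\simeq L^4/\ell^2\simeq\cosh^{-2}r$, and the variance tends to $I/(\pi L^4)+L^4/2$. Expanding (\ref{nu}), we find
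\[
\log\nu=\frac{E}{2N^2\cosh^4r}+o\left(\cosh^{-4}r\right).
\]

By the lemma, (iv) implies (ii) and (iii). It remains to show that both fail when (i) fails. The existence of CTCs in this case is due to \cite{CKS,MO}, and we include a short argument valid for rough densities. Since $u(\cdot,y)\to\rho$ in $L^1$ as $y\to0$, the region $\cU$ is not the whole half space. Some ball in $\cU$, with closure in $y>0$, therefore touches $\partial\cU$ at a point where $u=0$ or $u=1$. The function $u$ solves the elliptic equation $\partial_i\partial_iu+y\partial_y(\partial_yu/y)=0$, so Hopf's boundary lemma gives $du\neq0$ at that point. The level set is then locally a smooth surface bounding $\cU$. Because $dV=\pm y^{-1}*_3du$, a small loop on it has $\oint V>0$ for one of its orientations.

Push this loop slightly into $\cU$ and keep the sphere coordinates fixed. By (\ref{LLM}), light goes around it in the time
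\[
\oint\left(\frac{\sqrt{u(1-u)}}{y}\,\sqrt{dy^2+dx^idx^i}-V\right).
\]
This is negative for a small enough displacement, and it stays negative for a slightly slower traveller. Now $\partial_t$ is timelike and $\cU$ is connected. The boundary is reached in finite time along the $y$ direction, since $\sqrt u/y\simeq L^2/y^2$. One can thus travel from any bulk or boundary event to the loop, wind around it many times, and return arbitrarily far in the past. This completes the proof of Theorem 1.

With less supersymmetry there is no integral representation like (\ref{Phi}), but the inequality $\nu^2\ge1$ survives. We use the following description \cite{Kim,GKW} of the eighth BPS bubbles of type IIB supergravity with five-form flux and $SO(4)$ symmetry, and of their analogues with $SO(3)$ symmetry in eleven dimensions. The base $\cB$ carries a K\"ahler metric $ds^2_{2n}$ of complex dimension $n$, with $(n,p)=(3,3)$ in the first case and $(n,p)=(4,2)$ in the second. Its scalar curvature is $-S<0$, and it satisfies
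\begin{equation}
\nabla^2S=|{\rm Ric}|^2-\tfrac12S^2 .\label{Kim}
\end{equation}
With $c=(n-2)/2=1/(p-1)$, the spacetime metric is (\ref{form}), where
\begin{equation}
\gamma=\tfrac12c^2S\,ds^2_{2n}\,,\qquad\omega=cP\,,\qquad S={\rm const}\cdot e^{-(p+1)\alpha},\label{GKW}
\end{equation}
and $dP$ is the Ricci form. Quarter BPS bubbles with the same symmetry are special cases \cite{Chen}. From now on, norms and derivatives refer to the K\"ahler metric.

In the droplet picture of \cite{Chen}, the base is a domain in $\mathbb C^n$ and $\cS^p$ collapses on its edge. We allow any topology, and call a solution a {\it regular bubble} if it has the following two properties.
\begin{itemize}
\item[(a)] The metric extends to a smooth lorentzian metric on $\mathbb R_t\times\Sigma$. Here $\Sigma$ is connected and noncompact, and is obtained from $\cB\times\cS^p$ by adding a compact locus $\cF$ where the sphere closes off as at the origin of $\mathbb R^{p+1}$.
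\item[(b)] One has $P=\frac i2(\bar\partial-\partial)f$ for a smooth real function $f$ on $\cB$ that is bounded below. Both $f$ and $|\omega|_\gamma$ tend to zero at the infinity of $\Sigma$, as they do in the vacuum.
\end{itemize}
The function $f$ is a Ricci potential. On a domain in $\mathbb C^n$ the standard choice is $f=-\log\det g_{i\bar\jmath}$, up to a constant. No causality condition is imposed in the interior. Since $P$ is orthogonal to $df$ and has half its length, (\ref{ortho}) holds with
\[
\Phi=\frac c2f\,,\qquad w^2=\frac{G}{2S}\,,\qquad G\equiv|\nabla f|^2 .
\]

\medskip\noindent
{\bf Theorem 2.} {\it On every regular bubble, $f>0$ and
\begin{equation}
|\nabla f|^2\le2S\left(1-e^{-cf}\right),\label{grad}
\end{equation}
that is, $\nu^2\ge1$. Hence $\Pi$ is a causal map to empty AdS$_5$ in type IIB supergravity, and to empty AdS$_4$ in eleven dimensions. In particular, boundary causality holds and there are no CTCs.}
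\medskip

The estimate is sharp: \AdSxS{} and AdS$_4\times\cS^7$ have $\Phi=\log\coth r$ and $w=1/\cosh r$, and saturate it at every point. The proof uses the maximum principle three times, in the manner of classical gradient bounds such as \cite{Modica}.

The first step controls $f$ near $\cF$. On functions on $\cB$, the spacetime wave operator given by (\ref{form}) and (\ref{GKW}) is $\Box=2e^{-2\alpha}(c^2S)^{-1}\nabla^2$. Let $Y=e^\alpha$ be the radius of the sphere. Since $\nabla^2f=-S$, we have $\Box\Phi=-(p-1)/Y^2$. By (a), uniformly near $\cF$,
\[
g^{MN}\partial_MY\partial_NY=1+O(Y^2)\,,\qquad\Box Y=\frac pY+O(Y)\,.
\]
It follows that, in a small enough tube $0<Y\le Y_0$ around $\cF$, the function $\Box(\alpha+\Phi)$ is bounded, $\Box Y^2\ge1$, and $\Box Y^{-1/2}<0$. For a large constant $A$ and every $\varepsilon>0$, the function $\alpha+\Phi-AY^2+\varepsilon Y^{-1/2}$ is therefore strictly superharmonic in the tube. It tends to $+\infty$ at $\cF$ because $\Phi$ is bounded below, so its minimum lies on $Y=Y_0$. Letting $\varepsilon\to0$, we conclude that
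\begin{equation}
\alpha+\Phi\ \text{ is bounded below near }\cF .\label{edge}
\end{equation}
In particular $f\to+\infty$ at $\cF$. As $f$ is strictly superharmonic and vanishes at infinity, it is positive everywhere.

For the other two steps we need some identities. Let $J$ be the complex structure. The $J$-invariant part of the hessian of $f$ is the Ricci tensor, and we call the anti-invariant part $H$. Choose a unit vector $e$ along $\nabla f$, and put $\lambda={\rm Ric}(e,e)$ and $\mu=H(e,e)$. Differentiating $G$, and using Bochner's formula, gives
\begin{equation}
\nabla f\cdot\nabla G=2(\lambda+\mu)G\,,\qquad
\nabla^2G=2|{\rm Ric}|^2+2|H|^2-2\nabla f\cdot\nabla S+2\lambda G\,.\label{Bochner}
\end{equation}
We have $H(Je,Je)=-\mu$ and ${\rm Ric}(Je,Je)=\lambda$, and the remaining $2n-2$ diagonal entries of the Ricci tensor add up to $-S-2\lambda$. Hence
\begin{equation}
|H|^2\ge2\mu^2\,,\qquad 2|{\rm Ric}|^2\ge4\lambda^2+\frac{(S+2\lambda)^2}{n-1}\,.\label{CS}
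\end{equation}

The second step is a rough lower bound on $\nu^2$. Consider
\begin{equation}
Z=e^{-f/2}(2S-G)=-C_0\,g^{tt}e^{-(p-1)(\alpha+\Phi)}=C_0\,\nu^2e^{-(p+1)(\alpha+\Phi)},\label{Z}
\end{equation}
where $C_0$ is a positive constant. In $\nabla^2Z$, the terms containing the Ricci tensor and $\nabla S$ cancel between (\ref{Kim}) and (\ref{Bochner}), leaving
\[
e^{f/2}\nabla^2Z=-2|H|^2+2\mu G-\tfrac14G^2\le-\left(2\mu-\tfrac12G\right)^2\le0\,.
\]
By (b), $Z$ is positive outside a large compact neighbourhood of $\cF$ in $\Sigma$, and is at least some $Z_0>0$ on its boundary. Near $\cF$ the function $g^{tt}$ is bounded, so $Z$ is bounded by (\ref{edge}). Thus $Z+\varepsilon f$ is strictly superharmonic and tends to $+\infty$ at $\cF$, and it is at least $Z_0$ throughout the neighbourhood. Letting $\varepsilon\to0$ gives $Z\ge Z_0$ there. By (\ref{edge}) and (\ref{Z}), both $\nu^2$ and $-g^{tt}$ are positive on $\cB$ and bounded away from zero near $\cF$.

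The third step yields the sharp constant. Fix $k>c$, and consider
\[
U=(1-w^2)\,e^{kf}=\nu^2e^{(k-c)f}.
\]
This function is positive, tends to $+\infty$ at $\cF$, and tends to $1$ at infinity. Suppose it is smaller than $1$ somewhere. It then attains a minimum $m\in(0,1)$ at a point of $\cB$. Define
\[
a(f)=\frac1{1-me^{-kf}}\,,\qquad b=a-1>0\,,\qquad\Psi=aG-2S\,,
\]
so that $a'=-kab$ and $a''=k^2ab(a+b)$. The inequality $U\ge m$ is equivalent to $\Psi\le0$, so $\Psi$ has a maximum, equal to zero, at the same point. Equations (\ref{Kim}) and (\ref{Bochner}) give
\begin{align*}
\nabla^2\Psi-a\nabla f\cdot\nabla\Psi={}&2b|{\rm Ric}|^2+2a|H|^2+2a\lambda G+(4a'-2a^2)(\lambda+\mu)G\\
&+(a''-aa')G^2-a'SG+S^2 .
\end{align*}
At the maximum, $\nabla\Psi=0$ and $G=2S/a$. With $j=2k+1$, the identity becomes
\begin{align*}
\nabla^2\Psi={}&b\left[2|{\rm Ric}|^2-4jS\lambda\right]+\left[2a|H|^2-4(a+2kb)S\mu\right]\\
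&+\left[\frac{4k^2b(a+b)}a+6kb+1\right]S^2 .
\end{align*}
We insert (\ref{CS}) and minimize over $\lambda$ and $\mu$. The first bracket is at least $[1+2j-(n-1)j^2]S^2/n$. The second is at least $-(a+2kb)^2S^2/a$, and this combines with the last term to give $b(j^2-j-1)S^2$. Altogether,
\[
\nabla^2\Psi\ge\frac{bS^2}{n}\,(j+1)(j+1-n)=\frac{4bS^2}{n}\,(k+1)(k-c)>0\,,
\]
which is impossible at a maximum. Hence $U\ge1$ for every $k>c$, and the limit $k\to c$ is (\ref{grad}). The lemma now gives the rest of Theorem 2. Curves that meet $\cF$ are handled as in the footnote, and $t$ is a time function on $\cF$ too, by the second step.

We have shown that the Pauli bound does more than remove time machines from the half BPS sector. It is equivalent to the absence of bulk shortcuts, and it forces every excited geometry, singular or not, to transmit signals strictly more slowly than the vacuum. The link between unitarity and causality seen in \cite{CKS,MO}, and earlier for rotating black holes in \cite{Herdeiro}, takes here the form of the identity (\ref{exact}), which expresses the slowing of light through particle and hole energies. For regular quarter and eighth BPS bubbles, the comparison with the vacuum follows from the field equations and the boundary conditions (a) and (b).

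Our results leave open the singular eighth BPS geometries, and states that carry spin along the boundary sphere. For the former, the inequality (\ref{grad}) makes sense without any fermion density, and it is natural to ask whether it is the gravitational form of their unitarity bound.

\section*{Acknowledgments}
The comparison with a disk of matching moments, used to derive (\ref{exact}), is adapted from potential theory. At $y=0$ and outside the support of $\rho$, the function $e^{-2\Phi}$ is the exponential transform studied by Gustafsson and Putinar \cite{GP}, and $\nu^2\ge1$ reduces there to the planar case of an inequality of Tkachev \cite{Tkachev}.

\end{document}
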